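\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\Hs}{\mathcal{H}_s}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\title[Eigenfunctions of averaging operators]{$L^p$ norms of eigenfunctions of averaging operators: all exponents and all spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

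\begin{document}

\begin{abstract}
We consider spherical harmonics of degree $s$ on $\Sh^d$ that are also eigenfunctions of the averaging operator of a free group of algebraic rotations. We show that Sogge's $L^p$ bounds improve by a factor $\sqrt{\log s}$ for every $p>2$, including the critical exponent. Brooks and Le Masson had proved this for $d=2$ and $p>6$. For $d\geq 3$ we need a mild condition on stabilizers. The gain is optimal for spectral windows of logarithmic width, and smaller gains survive without algebraicity. On regular graphs, the same method gives $L^p$ bounds under a weaker condition on short cycles, with a further gain at the edge of the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemannian manifold of dimension $d\geq2$, a Laplace eigenfunction $u$ of frequency $\mu$ satisfies Sogge's inequality \cite{Sog88}
\begin{equation}\label{e:Sogge}
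\|u\|_p\lesssim \mu^{\sigma(p)}\|u\|_2,\qquad
\sigma(p)=\begin{cases}\frac{d-1}2\big(\frac12-\frac1p\big)&\text{if }2\le p\le p_c,\\[2pt]
\frac{d-1}2-\frac dp&\text{if }p_c\le p\le\infty,\end{cases}
\end{equation}
where $p_c=\frac{2(d+1)}{d-1}$. On the round sphere, Gaussian beams attain this bound for $p\le p_c$ and zonal harmonics attain it for $p\geq p_c$ \cite{Sog86}.

In non-positive curvature one gains a factor $\sqrt{\log\mu}$ for $p>p_c$, by work of B\'erard \cite{Ber} and of Hassell and Tacy \cite{HT}. The remaining exponents are harder, especially $p_c$, where both kinds of concentration have to be excluded. Blair and Sogge \cite{BS19} gained a small power of the logarithm at $p_c$. Huang and Sogge \cite{HS} then obtained the factor $\sqrt{\log\mu}$ for all $p>2$ in negative curvature.

Brooks and Le Masson \cite{BLM} discovered that a single averaging operator can take the place of curvature. They proved $L^p$ bounds for eigenfunctions on regular graphs, and used them as a model to obtain the Hassell--Tacy gain for joint eigenfunctions on $\Sh^2$ when $p>6$. Here we prove the counterpart of the Huang--Sogge theorem, for every $p>2$ and on spheres of every dimension. We begin with graphs, where the underlying inequality is easiest to state.

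\subsection{Regular graphs}

Let $\mathcal G$ be a finite $(q+1)$-regular graph, $q\geq2$, with counting measure. Let $q^{1/2}T_q$ be its adjacency matrix, and let $q^{n/2}S_n$ be the matrix counting non-backtracking paths of length $n$. Our hypothesis is that, for some $A,\beta>0$ and $N\geq1$,
\begin{equation}\label{e:cycles}
\|S_n\|_{L^1\to L^\infty}\le Aq^{-\beta n}\qquad\text{for all }n\le N.
\end{equation}
For a polynomial $P$ and a real number $\lambda$, set
\[
\|P\|_*^2=\frac1{2\pi}\int_{-2}^2|P(t)|^2\sqrt{4-t^2}\,dt,\qquad
\omega(N,\lambda)=\frac1{\sqrt N}\Big(\sqrt{(4-\lambda^2)_+}+\frac1N\Big)\le\frac3{\sqrt N}.
\]

\begin{thm}\label{t:graph}
Assume \eqref{e:cycles} and let $2<p\le\infty$. There are $c,C>0$, depending only on $p,q,A,\beta$, such that
\begin{equation}\label{e:KSgraph}
\|P(T_q)\|_{L^2\to L^p}\le C\|P\|_*\qquad\text{whenever }\deg P\le cN,
\end{equation}
and such that $\|\psi\|_p\le C\,\omega(N,\lambda)\|\psi\|_2$ whenever $T_q\psi=\lambda\psi$.
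\end{thm}

Inequality \eqref{e:KSgraph} is a finite version of the Kunze--Stein inequality on the tree. In \cite{BLM} the bound $N^{-1/2}$ is proved when \eqref{e:cycles} holds for every $\beta<1/2$, or when $\mathcal G$ is Ramanujan. Theorem~\ref{t:graph} needs only one $\beta>0$, and it improves to $N^{-3/2}$ at the edge $\lambda=\pm2$.

\begin{remark}
The bound $N^{-1/2}$ under \eqref{e:cycles} can also be extracted from the Fej\'er kernel argument of Ganguly and Srivastava \cite{GS}, which sharpens that of Brooks and Lindenstrauss \cite{BL}. The graphs constructed in \cite{GS} show that it is optimal in the bulk of the spectrum. With $\beta=0$ the theorem is false (Remark~\ref{r:beta}). See \cite{LS} for graphs that are not regular.
\end{remark}

\subsection{Spheres}

Let $d,M\geq2$, $q=2M-1$ and $g_1,\dots,g_M\in\SO(d+1)$. These rotations define an action of the free group $F$ on $M$ letters, whose word length we denote by $|g|$. On $L^2(\Sh^d)$ put
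\[
T_qf(x)=\frac1{\sqrt q}\sum_{j=1}^M\big(f(g_jx)+f(g_j^{-1}x)\big).
\]
This operator commutes with the orthogonal projection $\chi_s$ onto the space $\Hs$ of spherical harmonics of degree $s$. Throughout, $s\geq3$.

Let $\cL$ be the set of linear subspaces of $\R^{d+1}$ of dimension $1$ or $2$. They correspond to pairs of antipodal points and to great circles. The analogue of \eqref{e:cycles} is that, for some $A,\beta>0$,
\begin{equation}\label{e:H}
\#\{g\in F:\ |g|\le n,\ g\xi=\xi'\}\le Aq^{(\frac12-\beta)n}\qquad\text{for all }n\geq0,\ \xi,\xi'\in\cL .
\end{equation}
If all stabilizers in $F$ of elements of $\cL$ are cyclic or trivial, the left side is at most $4n+1$. \emph{On $\Sh^2$, condition \eqref{e:H} therefore holds whenever the $g_j$ generate a free group of rank $M$}, because the stabilizer of a line or plane in $\SO(3)$ is solvable. Algebraic tuples satisfying \eqref{e:H} exist in every dimension (Lemma~\ref{l:examples}).

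\begin{thm}\label{t:sphere}
Suppose that $g_1,\dots,g_M$ have algebraic entries and satisfy \eqref{e:H}, and let $2<p\le\infty$. If $\psi\in\Hs$ and $T_q\psi=\lambda\psi$, then
\begin{equation}\label{e:main}
\|\psi\|_p\lesssim s^{\sigma(p)}\,\omega(\log s,\lambda)\,\|\psi\|_2\lesssim\frac{s^{\sigma(p)}}{\sqrt{\log s}}\,\|\psi\|_2 .
\end{equation}
More generally, there is $c>0$ such that every polynomial $P$ of degree at most $c\log s$ satisfies
\begin{equation}\label{e:KSsphere}
\|P(T_q)\chi_s\|_{L^2\to L^p}\lesssim s^{\sigma(p)}\|P\|_* .
\end{equation}
Finally, with the supremum taken over intervals $I$ of length $1/\log s$,
\begin{equation}\label{e:window}
\sup_I\|\one_I(T_q)\chi_s\|_{L^2\to L^p}\asymp\frac{s^{\sigma(p)}}{\sqrt{\log s}} .
\end{equation}
The constants depend only on $p$ and the rotations.
\end{thm}

To our knowledge, no improvement of \eqref{e:Sogge} was known in this setting for $p\le p_c$. Power savings are available in arithmetic situations where a whole Hecke algebra acts; see \cite{Van} for the sup norm on $\Sh^2$, and \cite{HH} for the critical exponent on hyperbolic surfaces. The next theorem describes what happens without algebraicity.

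\begin{thm}\label{t:general}
Let $2<p\le\infty$, and let $\psi\in\Hs$ range over the $L^2$-normalized eigenfunctions of $T_q$.
\begin{enumerate}
\item[(i)] For every tuple satisfying \eqref{e:H}, we have $\|\psi\|_p=o(s^{\sigma(p)})$ as $s\to\infty$.
\item[(ii)] For Haar almost every tuple, $\|\psi\|_p\lesssim s^{\sigma(p)}(\log s)^{-1/4}$.
\item[(iii)] Let $L(s)\to\infty$. For a residual set of tuples, \eqref{e:H} holds but \eqref{e:KSsphere} does not hold uniformly in $s$ and in $\deg P\le L(s)$.
\end{enumerate}
\end{thm}

\begin{remark}
Thus \eqref{e:KSsphere} needs some Diophantine assumption. We do not know whether the bound $s^{\sigma(p)}/\sqrt{\log s}$ for eigenfunctions needs one. Also, the lower bound in \eqref{e:window} concerns quasimodes, and we do not claim that exact eigenfunctions attain it. A condition such as \eqref{e:H} is unavoidable even for eigenfunctions (Remark~\ref{r:needH}).
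\end{remark}

The main step on the sphere is a decomposition of an arbitrary $f\in L^{p'}$, where $p'$ is the conjugate exponent. We cut $f$ into pieces attached to points, pieces attached to great circles, and a remainder for which Sogge's inequality holds with a power saving. Pieces of the same type attached to distant places remain almost orthogonal after $\chi_s$ is applied, so they behave like delta functions on a graph. Sogge's inequality is applied to each piece without loss, and this is what allows $p=p_c$. The first cut, according to the size of $|f|$, is borrowed from \cite{BS19,HS}. The remainder is controlled by the Kakeya--Nikodym inequality of Blair and Sogge \cite{BS17}.

Section~\ref{s:poly} proves a Hilbert space estimate that serves in both settings. Theorem~\ref{t:graph} is deduced in Section~\ref{s:graph}, and Theorems~\ref{t:sphere} and \ref{t:general} in Section~\ref{s:sphere}.

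\section{Polynomials in the averaging operator}\label{s:poly}

Define polynomials $U_n$ by $U_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$. They are orthonormal for $\|\cdot\|_*$. We have $|U_n|\le n+1$ on $[-2,2]$, and
\begin{equation}\label{e:cosh}
|U_n(\pm2\cosh y)|=\sum_{j=0}^n\cosh\big((n-2j)y\big).
\end{equation}
In this section $T$ is a self-adjoint operator on a Hilbert space with $\|T\|\le q^{1/2}+q^{-1/2}$, as is the case for $T_q$. Then $\|U_n(T)\|\le(n+1)q^{n/2}$, and expanding $P$ in the $U_n$ gives
\begin{equation}\label{e:trivial}
\|P(T)\|\lesssim q^{\deg P}\|P\|_* .
\end{equation}

The following standard choices of $P$ localize in the spectrum.

\begin{lemma}\label{l:amplifier}
Let $0<c\le1\le N$.
\begin{enumerate}
\item[(a)] For each $\lambda\in\R$ there is $P$ with $\deg P\le cN$, $P(\lambda)=1$ and $\|P\|_*\lesssim_c\omega(N,\lambda)$.
\item[(b)] For each interval $I$ of length $1/N$ meeting $[-q-1,q+1]$, there is $P$ with $\deg P\le cN$, $P\geq 1/2$ on $I$ and $\|P\|_*\lesssim_{c,q}N^{-1/2}$.
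\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $L=\lfloor cN\rfloor+1$ and $\Sigma=\sum_{n<L}U_n(\lambda)^2$. Take $P=\Sigma^{-1}\sum_{n<L}U_n(\lambda)U_n$, so that $\|P\|_*=\Sigma^{-1/2}$. If $|\lambda|\geq2$, then $\Sigma\geq L^3/3$ by \eqref{e:cosh}. Otherwise write $|\lambda|=2\cos\theta$ with $0<\theta\le\pi/2$. If $L\theta<\pi$, the terms with $(n+1)\theta\le\pi/2$ give $\Sigma\gtrsim L^3$. If $L\theta\geq\pi$, then
\[
\Sigma\sin^2\theta=\sum_{n=1}^L\sin^2n\theta\geq\frac L2-\frac1{2\sin\theta}\geq\frac L4 .
\]

(b) Choose $t_0\in I$ with $|t_0|\le q+1$, and let $L$ be the largest odd integer not exceeding $cN+1$. Put $P(t)=\sin(L\phi)/(L\sin\phi)$, where $\sin\phi=(t-t_0)/(q+3)$. This is a polynomial of degree $L-1$. On $I$ we have $|L\phi|\le\pi/2$, so $P\geq2/\pi$. On $[-2,2]$ we have $|P(t)|\lesssim\min\{1,(L|t-t_0|)^{-1}\}$.
\end{proof}

The next proposition makes no assumption on the part of the spectrum outside $[-2,2]$. That part is controlled by the positivity of even Chebyshev polynomials, an idea used in \cite{BL,GS}.

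\begin{prop}\label{p:abstract}
Let $2<p\le\infty$, $A,\beta>0$ and $N\geq1$. Let $(u_i)$ be a finite family of vectors, and let $a_i>0$ satisfy $\sum a_i^{p'}\le1$. Suppose that for every set $J$ of indices, the vector $u_J=\sum_{i\in J}u_i$ satisfies
\begin{align}
\|u_J\|^2&\le A\Big(\sum_{i\in J}a_i^2+q^{-N}\Big),\label{e:hyp1}\\
|\langle U_n(T)u_J,u_J\rangle|&\le A\Big(q^{-\beta n}\Big(\sum_{i\in J}a_i\Big)^2+q^{-N}\Big)\qquad(0\le n\le N).\label{e:hyp2}
\end{align}
Then $\|P(T)\sum_iu_i\|\le C\|P\|_*$ whenever $\deg P\le cN$, where $c,C>0$ depend only on $p,q,A,\beta$.
\end{prop}

\begin{proof}
Put $\gamma=2-p'\in(0,1]$. Fix an even integer $\kappa$ with $q^{\beta\kappa}\geq8$, and let $k_0=\lfloor N/\kappa\rfloor$. For $0\le k<k_0$ let $J_k=\{i:2^{-k-1}<a_i\le2^{-k}\}$ and $v_k=u_{J_k}$. Then
\[
\sum_{i\in J_k}a_i^2\le2^{-\gamma k},\qquad\sum_{i\in J_k}a_i\le2^{k+1}.
\]
Fix $k<k_0$ and set $m=\kappa(k+1)\le N$. By \eqref{e:hyp2},
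\begin{equation}\label{e:long}
|\langle U_n(T)v_k,v_k\rangle|\lesssim2^{-k}q^{-\beta(n-m)}+q^{-N}\qquad(m-2\le n\le N).
\end{equation}

For smaller $n$ we use $C_m=\frac12(U_m-U_{m-2})$, which satisfies $C_m(2\cos\theta)=\cos m\theta$. As $m$ is even, $C_m(\pm2\cosh y)=\cosh my$. Together with \eqref{e:cosh} this shows that
\[
|U_n(t)|\le(n+1)\big(C_m(t)+2\big)\qquad\text{for all }t\in\R\text{ and }n\le m .
\]
The spectral theorem, \eqref{e:hyp1}, and \eqref{e:long} for $n=m-2$ and $n=m$ now give
\begin{equation}\label{e:short}
|\langle U_n(T)v_k,v_k\rangle|\lesssim(n+1)\big(2^{-\gamma k}+q^{-N}\big)\qquad(n\le m).
\end{equation}

Let $\deg P\le N/2$, and write $|P|^2=\sum_{n\le N}c_nU_n$ on $\R$. By orthonormality, $|c_n|\le(n+1)\|P\|_*^2$. Hence \eqref{e:long} and \eqref{e:short} yield
\[
\|P(T)v_k\|^2=\sum_{n\le N}c_n\langle U_n(T)v_k,v_k\rangle\lesssim\big((k+1)^32^{-\gamma k}+N^3q^{-N}\big)\|P\|_*^2 .
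\]
The square roots of these bounds, summed over $k<k_0\le N$, are $O(\|P\|_*)$.

It remains to treat the sum $v$ of the $u_i$ with $a_i\le2^{-k_0}$. By \eqref{e:hyp1}, $\|v\|^2\lesssim2^{-\gamma k_0}+q^{-N}$. So \eqref{e:trivial} gives $\|P(T)v\|\lesssim\|P\|_*$ when $\deg P\le cN$ and $c$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{t:graph}}\label{s:graph}

The recursion for non-backtracking paths and the relation $U_{n+1}(t)=tU_n(t)-U_{n-1}(t)$ give the classical identity
\begin{equation}\label{e:US}
U_n(T_q)=\sum_{0\le j\le n/2}q^{-j}S_{n-2j}.
\end{equation}
We may assume $\beta\le1/4$. Then \eqref{e:cycles} implies $\|U_n(T_q)\|_{L^1\to L^\infty}\lesssim q^{-\beta n}$ for $n\le N$.

Given $f$ with $\|f\|_{p'}=1$, take $u_x=f(x)\delta_x$ and $a_x=|f(x)|$ for $x$ in the support of $f$. Conditions \eqref{e:hyp1} and \eqref{e:hyp2} hold, so Proposition~\ref{p:abstract} gives $\|P(T_q)\|_{L^{p'}\to L^2}\lesssim\|P\|_*$ for $\deg P\le cN$. By duality this is \eqref{e:KSgraph}. If $T_q\psi=\lambda\psi$, then $\psi=P(T_q)\psi$ for the polynomial of Lemma~\ref{l:amplifier}(a), and the bound on $\psi$ follows. \qed

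\begin{remark}\label{r:beta}
To see that $\beta=0$ is not enough, take $q-1$ copies of a $(q+1)$-regular graph of girth greater than $2N+4$, and delete one vertex from each. In each copy, match the $q+1$ former neighbours of that vertex with the $q+1$ vertices of degree $2$ in a single complete bipartite graph $K_{2,q+1}$. The result is $(q+1)$-regular.

A non-backtracking path of length $n\le N$ cannot leave $K_{2,q+1}$ and return to it. At most one such path with given endpoints avoids $K_{2,q+1}$. For the others, the endpoints determine the parts lying outside $K_{2,q+1}$, and there are $O(q^{n/2})$ choices inside. So \eqref{e:cycles} holds with $\beta=0$ and $A$ independent of $N$. Yet $\delta_x-\delta_{x'}$ is an eigenfunction, where $x,x'$ are the other two vertices of $K_{2,q+1}$.
\end{remark}

\section{Joint eigenfunctions on spheres}\label{s:sphere}

We give $\Sh^d$ its probability measure and write $(gf)(x)=f(g^{-1}x)$. On $\cL$ we use the metric $\varrho(\xi,\xi')=\|\Pi_\xi-\Pi_{\xi'}\|$, where $\Pi_\xi$ is the orthogonal projection onto $\xi$. For subspaces of equal dimension, this is the largest distance from a unit vector of $\xi'$ to $\xi$. Set
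\[
\Omega(\xi,w)=\{x\in\Sh^d:\dist(x,\xi)\le w\}.
\]
This is a pair of caps if $\xi$ is a line, and a tube if $\xi$ is a plane. Unlabelled operator norms are on $L^2$.

We use three known facts. The first is Sogge's theorem \cite{Sog86}:
\begin{equation}\label{e:chi}
\|\chi_s\|_{L^{p'}\to L^2}=\|\chi_s\|_{L^2\to L^p}\asymp s^{\sigma(p)}.
\end{equation}
The second concerns the kernel $Z_s$ of $\chi_s$ \cite[\S7.33]{Sze}:
\begin{equation}\label{e:kernel}
|Z_s(x,y)|\le Z_s(x,x)=\dim\Hs\asymp s^{d-1},\qquad|Z_s(x,y)|\lesssim\Big(\frac s{\varrho(\R x,\R y)}\Big)^{\frac{d-1}2}.
\end{equation}
The third is that for each $2<p<p_c$ there is $\alpha\in(0,1)$ such that
\begin{equation}\label{e:KN}
\|\psi\|_p\lesssim s^{\sigma(p)}\|\psi\|_2^{1-\alpha}\sup_{\dim\xi=2}\|\psi\|_{L^2(\Omega(\xi,s^{-1/2}))}^\alpha\qquad(\psi\in\Hs).
\end{equation}
For $\frac{2(d+2)}d<p<p_c$, this follows from \cite[Theorem 1.1]{BS17} with $\alpha=p_c/p-1$. That theorem uses tubes around unit geodesic segments, which are contained in ours. Smaller $p$ follow by interpolation with $L^2$.

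\subsection{Spherical harmonics near points and great circles}

The following lemma expresses the fact that the mass of an eigenfunction travels along geodesics. We derive it from the classical Rellich identity.

\begin{lemma}\label{l:tubes}
Let $w\geq s^{-1/2}$ and $0<w',r\le1$.
\begin{enumerate}
\item[(a)] If $\xi$ is a line, then $\|\one_{\Omega(\xi,w)}\chi_s\|\lesssim w^{1/2}$.
\item[(b)] If $\xi$ is a plane, then $\|\one_{\Omega(\xi,w)}\chi_s\one_{\Omega(\xi,w')^c}\|\lesssim w^{1/2}/w'$.
\item[(c)] If $\xi,\xi'$ are planes with $\varrho(\xi,\xi')\geq r$, then $\|\one_{\Omega(\xi,w)}\chi_s\one_{\Omega(\xi',w)}\|\lesssim w^{1/6}r^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $w\le1$. Let $\psi\in\Hs$ with $\|\psi\|_2=1$, so that $\Delta\psi=-E\psi$ with $E=s(s+d-1)$. Then
\begin{equation}\label{e:Bochner}
\tfrac12\Delta|\psi|^2=|\nabla\psi|^2-E|\psi|^2 .
\end{equation}
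Let $\mathbf g$ be the round metric. The tensor $\operatorname{Re}(d\psi\otimes d\bar\psi)-\frac12(|\nabla\psi|^2-E|\psi|^2)\mathbf g$ is divergence free. Pairing it with the Hessian of a smooth real function $H$ and using \eqref{e:Bochner}, we get
\[
\int\Hess H(\nabla\psi,\nabla\bar\psi)=\frac14\int(\Delta^2H)|\psi|^2 .
\]

Write $x=(z,y)\in\xi\times\xi^\perp$. View $\nabla\psi$ as a vector in $\mathbb C^{d+1}$, with components $(\nabla_z\psi,\nabla_y\psi)$. Take $H=h(y_j)$, where $y_j$ is a coordinate of $y$ and $h(t)=\sqrt{w^2+t^2}$. Then
\[
\Hess H=h''\,dy_j\otimes dy_j-y_jh'\,\mathbf g,\qquad|h'|\le1,\qquad|\Delta^2H|\lesssim w^{-3}\le s^2 .
\]
Moreover $h''\geq0$ everywhere, and $h''\gtrsim1/w$ on $[-2w,2w]$. Summing over $j$ gives
\begin{equation}\label{e:Rellich}
\int_{|y|\le2w}|\nabla_y\psi|^2\lesssim ws^2 .
\end{equation}

If $\xi$ is a plane, let $\partial_\phi$ be the generator of the rotations of $\xi$. If $\xi$ is a line, set $\partial_\phi=0$. In both cases $|z|^2|\nabla_z\psi|^2=|z\cdot\nabla_z\psi|^2+|\partial_\phi\psi|^2$. Since $\nabla\psi$ is tangent to the sphere, $z\cdot\nabla_z\psi=-y\cdot\nabla_y\psi$. Therefore
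\begin{equation}\label{e:pointwise}
(1-|y|^2)|\nabla\psi|^2\le|\partial_\phi\psi|^2+|\nabla_y\psi|^2 .
\end{equation}
Suppose now that $\partial_\phi\psi=im\psi$. Then $|m|\le s$, and we define $\eta\in(0,1]$ by $\eta^2=1-m^2/E$. Choose a smooth $0\le\zeta\le1$ that equals $1$ on $\Omega(\xi,w)$, is supported in $\Omega(\xi,2w)$, and has $|\Delta\zeta|\lesssim w^{-2}$. By \eqref{e:Bochner}, \eqref{e:pointwise} and \eqref{e:Rellich},
\begin{align*}
(E-m^2)\int\zeta|\psi|^2&=\int\zeta\big(|\nabla\psi|^2-m^2|\psi|^2\big)-\frac12\int(\Delta\zeta)|\psi|^2\\
&\le\int\zeta\big(|\nabla_y\psi|^2+4w^2|\nabla\psi|^2\big)+O(w^{-2})\lesssim ws^2 .
\end{align*}
Thus
\begin{equation}\label{e:inside}
\|\psi\|_{L^2(\Omega(\xi,w))}\lesssim w^{1/2}/\eta .
\end{equation}
For a line we have $\eta=1$, and this proves (a).

For a plane, $|\partial_\phi\psi|\le|z||\nabla\psi|$ gives $|m|=\int|\partial_\phi\psi||\psi|\le\sqrt E\,\big\||z|\psi\big\|_2$. Equivalently, $\int|y|^2|\psi|^2\le\eta^2$, and so
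\begin{equation}\label{e:outside}
\|\psi\|_{L^2(\Omega(\xi,w')^c)}\le\eta/w' .
\end{equation}
The operator in (b) commutes with the rotations of $\xi$. On each eigenspace of $\partial_\phi$, it is the product of $\one_{\Omega(\xi,w)}\chi_s$ and the adjoint of $\one_{\Omega(\xi,w')^c}\chi_s$. Multiplying \eqref{e:inside} and \eqref{e:outside} proves (b).

For (c), take $w'=w^{1/3}$. By (b), the part of $\Omega(\xi',w)$ outside $\Omega(\xi,w')$ contributes $O(w^{1/6})$. Let $e_1,e_2$ be an orthonormal basis of $\xi'$ that diagonalizes the quadratic form $\dist(\cdot,\xi)^2$, with $\dist(e_2,\xi)\geq r$. If $x\in\Omega(\xi',w)\cap\Omega(\xi,w')$, then
\[
r|x\cdot e_2|\le\dist(\Pi_{\xi'}x,\xi)\le2w' .
\]
Hence $x\in\Omega(\R e_1,3w'/r)$. By (a), this part contributes $O(w^{1/6}r^{-1/2})$.
\end{proof}

\subsection{A decomposition for $2<p\le p_c$}

Call a finite family $(u_i)$ in $\Hs$ \emph{$r$-localized} if there are $r$-separated elements $\xi_i\in\cL$, and numbers $b_i\geq0$ with $\sum b_i\lesssim r$, such that
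\begin{equation}\label{e:localized}
|\langle gu_i,u_j\rangle|\le b_ib_j\qquad\text{whenever }g\in\SO(d+1)\text{ and }\varrho(g\xi_i,\xi_j)>3r .
\end{equation}
Here, and in the next proposition, implied constants depend only on $p$ and $d$.

\begin{prop}\label{p:decomposition}
Let $2<p\le p_c$. There is $\delta=\delta(p,d)>0$ for which the following holds with $r=s^{-\delta}$. Every $f$ with $\|f\|_{p'}\le s^{-\sigma(p)}$ can be written as
\[
f=f_0+\sum_if_i^\sharp+\sum_if_i^\flat ,
\]
where the terms are restrictions of $f$ to disjoint sets, $\|\chi_sf_0\|_2\lesssim r$, and each of the families $(\chi_sf_i^\sharp)$ and $(\chi_sf_i^\flat)$ is $r$-localized.
\end{prop}

\begin{proof}
Let $p_1=1+p/2\in(2,p)$, and let $\alpha$ be the exponent in \eqref{e:KN} for $p_1$. Set
\[
\eps=\frac\alpha{1000},\qquad\delta=\eps\min\Big\{\frac12,\frac{4(p'-1)}{d+3}\Big\},\qquad K=s^\eps,\qquad V=s^{-\frac{d-1}2}.
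\]
The hypothesis on $f$ reads $\int|f|^{p'}\le V^{1-p'/2}$. Let $f^\sharp$ be the restriction of $f$ to $\{|f|>KV^{-1/2}\}$, and let $f^\flat=f-f^\sharp$. Then
\begin{equation}\label{e:heights}
\|f^\sharp\|_1\le K^{1-p'}V^{1/2},\qquad\|f^\flat\|_t\le KV^{\frac1t-\frac12}\quad(p'\le t\le2).
\end{equation}

\emph{Points.} Choose a maximal $r$-separated set of lines $\xi_i$. Partition $\Sh^d$ into sets on which $\varrho(\R x,\xi_i)\le r$, and let $f_i^\sharp$ be the restrictions of $f^\sharp$ to these sets. If $\varrho(g\xi_i,\xi_j)>3r$, then \eqref{e:kernel} gives
\[
|\langle g\chi_sf_i^\sharp,\chi_sf_j^\sharp\rangle|=|\langle\chi_sgf_i^\sharp,f_j^\sharp\rangle|\lesssim V^{-1}r^{-\frac{d-1}2}\|f_i^\sharp\|_1\|f_j^\sharp\|_1 .
\]
So \eqref{e:localized} holds with $b_i=CV^{-1/2}r^{-(d-1)/4}\|f_i^\sharp\|_1$. By \eqref{e:heights} and the choice of $\delta$, we have $\sum b_i\lesssim r^{-(d-1)/4}K^{1-p'}\le r$.

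\emph{Great circles.} Put $w=s^{-1/6}$ and $\tau=K^{-2/\alpha}=s^{-1/500}$. Starting from $f^\flat$, repeat the following step. If the current function has $L^2$ norm greater than $\tau$ on $\Omega(\pi_l,w)$ for some plane $\pi_l$, subtract its restriction $h_l$ to that tube. The $h_l$ have disjoint supports and $\|f^\flat\|_2\le K$, so the process stops and $\sum\|h_l\|_2\le K^2/\tau$. The function $f_0$ that remains satisfies
\begin{equation}\label{e:f0}
\|f_0\|_{L^2(\Omega(\xi,w))}\le\tau\qquad\text{for every plane }\xi .
\end{equation}

Now choose a maximal $r$-separated set of planes $\xi_i$, and assign each $l$ to an $i$ with $\varrho(\pi_l,\xi_i)\le r$. Let $f_i^\flat$ be the sum of the $h_l$ assigned to $i$. If $\varrho(g\xi_i,\xi_j)>3r$, and $l,l'$ are assigned to $i,j$, then $\varrho(g\pi_l,\pi_{l'})>r$. Lemma~\ref{l:tubes}(c) gives
\[
|\langle\chi_sgh_l,h_{l'}\rangle|\lesssim s^{-1/36}r^{-1/2}\|h_l\|_2\|h_{l'}\|_2 .
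\]
So \eqref{e:localized} holds with $b_i=Cs^{-1/72}r^{-1/4}\sum_l\|h_l\|_2$, the sum running over the $l$ assigned to $i$. Since $\eps\le1/1000$ and $\delta\le1/2000$,
\[
\sum b_i\lesssim s^{-1/72}r^{-1/4}K^2\tau^{-1}\le s^{-1/200}\le r .
\]

\emph{The remainder.} Let $\psi=\chi_sf_0$, so that $\|\psi\|_2\lesssim1$ by \eqref{e:chi}. For a plane $\xi$, split $f_0$ into its parts inside and outside $\Omega(\xi,w)$. By \eqref{e:f0} and Lemma~\ref{l:tubes}(b),
\[
\|\psi\|_{L^2(\Omega(\xi,s^{-1/2}))}\lesssim\tau+s^{-1/4}w^{-1}K=\tau+s^{-1/12}K\lesssim\tau .
\]
Hence $\|\psi\|_{p_1}\lesssim s^{\sigma(p_1)}\tau^\alpha$ by \eqref{e:KN}. Also $\|f_0\|_{p_1'}\le Ks^{-\sigma(p_1)}$ by \eqref{e:heights}. We conclude that
\[
\|\psi\|_2^2=\langle\psi,f_0\rangle\lesssim K\tau^\alpha=K^{-1}\le r^2 .\qedhere
\]
\end{proof}

\subsection{Separation of words}

We need a version of \eqref{e:H} that tolerates small errors:
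\begin{equation}\tag{$\mathrm H_{N,r}$}
\#\{g\in F:\ |g|\le n,\ \varrho(g\xi,\xi')\le r\}\le Aq^{(\frac12-\beta)n}\qquad\text{for all }n\le N,\ \xi,\xi'\in\cL .
\end{equation}
The use of algebraicity to separate words goes back to \cite{GJS} and also appears in \cite{BLML,BLM}. The almost-everywhere bound below adapts a theorem of Kaloshin and Rodnianski \cite{KR} for $\SO(3)$.

\begin{lemma}\label{l:separation}
Assume \eqref{e:H}. For each $N\geq1$ there is $r_N>0$ such that $(\mathrm H_{N,r})$ holds for $r<r_N$, with the same $A$ and $\beta$. We may take $r_N\geq e^{-CN}$ if the entries of the $g_j$ are algebraic, and $r_N\geq e^{-CN^2}$ outside a null set of tuples. Here $C$ depends on the tuple.
\end{lemma}

\begin{proof}
Let $D=(d+1)^2$. For $B=(B_1,\dots,B_D)\in\SO(d+1)^D$ define
\[
\Phi(B)=\min_{\xi,\xi'\in\cL}\ \max_j\varrho(B_j\xi,\xi')\in[0,1].
\]
Let $r_N$ be the smallest positive value of $\Phi$ on $D$-tuples of words of length at most $N$, or $1$ if there is none.

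Suppose that $r<r_N$ and that the set $W$ counted in $(\mathrm H_{N,r})$ is not empty. Choose $B_1,\dots,B_D\in W$, possibly with repetitions, whose matrices have the same linear span as those of $W$. Then $\Phi(B)\le r$, so $\Phi(B)=0$. Thus there are $\pi,\pi'\in\cL$ with $B_j\Pi_\pi=\Pi_{\pi'}B_j$ for all $j$. This relation is linear in $B_j$, so $g\pi=\pi'$ for every $g\in W$. Now \eqref{e:H} bounds $\#W$.

We turn to lower bounds for $r_N$. By the Tarski--Seidenberg theorem, whether $t=\Phi(B)$ is decided by the signs of finitely many integer polynomials $G_i(B,t)$. For fixed $B$, some $G_i(B,\cdot)$ vanishes at $\Phi(B)$ without vanishing identically. Otherwise all the signs would be constant for $t$ near $\Phi(B)$. If $\Phi(B)>0$, it follows that the lowest non-zero coefficient of this polynomial is $O(\Phi(B))$. So there is a finite set $\mathcal Q$ of integer polynomials such that
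\[
\Phi(B)>0\quad\Longrightarrow\quad\Phi(B)\gtrsim|Q(B)|>0\ \text{ for some }Q\in\mathcal Q .
\]
Substituting words of length at most $N$ for the $B_j$ produces $O(q^{DN})$ integer polynomials in the entries of the $g_j$. They have degree $O(N)$ and coefficients of size $e^{O(N)}$. It suffices to bound their non-zero values from below.

In the algebraic case, multiply such a value by a suitable integer of size $e^{O(N)}$. This gives a non-zero algebraic integer in a fixed number field, all of whose conjugates are at most $e^{O(N)}$. Its norm is at least $1$ in absolute value, so the original value is at least $e^{-O(N)}$.

For the last claim write $g_j=(1+X_j)(1-X_j)^{-1}$ with $X_j$ skew-symmetric, which covers almost every tuple. Restrict the entries of the $X_j$ to a cube $\mathcal C=[-R,R]^k$, $R\geq1$. Clearing denominators, which are of size $e^{O(N)}$, we obtain integer polynomials $\tilde Q$ of degree $O(N)$. If $\tilde Q\not\equiv0$, its maximum modulus on the unit polydisc is at least $1$. Bernstein's inequality in each variable then gives $\sup_{\mathcal C}|\tilde Q|\geq e^{-O(N)}$. The Remez inequality of \cite{BG} states that
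\[
\sup_{\mathcal C}|\tilde Q|\le\big(4k|\mathcal C|/|Y|\big)^{\deg\tilde Q}\sup_Y|\tilde Q|\qquad\text{for measurable }Y\subset\mathcal C .
\]
For large $C$, the set where $|\tilde Q|\le e^{-CN^2}$ therefore has measure $O(q^{-(D+1)N})$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{lemma}\label{l:examples}
For all $d,M\geq2$, condition \eqref{e:H} holds for some algebraic tuple, for almost every tuple, and for a residual set of tuples.
\end{lemma}

\begin{proof}
We show in each case that no two non-commuting elements $u,v\in F$ preserve the same $\xi\in\cL$. The stabilizers are then abelian subgroups of $F$, hence cyclic or trivial.

Embed $F$ in $\SU(2)$ with algebraic entries, for instance inside the free group generated by the quaternions $(1+2i)/\sqrt5$ and $(1+2j)/\sqrt5$ \cite{LPS}. Any two non-commuting elements of $F$ generate a dense subgroup, because proper closed subgroups of $\SU(2)$ are virtually abelian. Write $\R^{d+1}$ as a sum of irreducible real representations of $\SU(2)$ of dimensions $3$, $4$ and $5$. These are defined over the algebraic numbers, and the sum has no invariant line or plane. This gives the algebraic example.

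For an arbitrary tuple, if $u$ and $v$ preserve $\xi$, then $u^2$ and $v^2$ have a common non-zero fixed vector in $\R^{d+1}$ or in $\Lambda^2\R^{d+1}$. Each of these two conditions defines a real algebraic set of tuples. The first set is proper by the example above, since $u^2$ and $v^2$ do not commute. For the second, use instead an irreducible representation of $\SU(2)$ of odd dimension, plus a trivial one if $d$ is odd. It commutes with no non-zero skew-symmetric matrix, so the second set is proper too. As $\SO(d+1)^M$ is connected, the union of these sets over all pairs $u,v$ is null and meagre.
\end{proof}

\subsection{The logarithmic gain}

All our upper bounds on the sphere come from the following statement.

\begin{prop}\label{p:sphere}
Let $2<p\le\infty$ and $A,\beta>0$. There are $c,C>0$, depending only on $p,d,q,A,\beta$, with the following property. If $1\le N\le c\log s$ and $(\mathrm H_{N,s^{-c}})$ holds, then
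\[
\|P(T_q)\chi_s\|_{L^2\to L^p}\le Cs^{\sigma(p)}\|P\|_*\qquad\text{whenever }\deg P\le cN .
\]
\end{prop}

\begin{proof}
By H\"older's inequality, it suffices to treat $2<p\le p_c$ and $p=\infty$. Let $r=s^{-\delta}$, where $\delta$ is given by Proposition~\ref{p:decomposition} in the first case and $\delta=1/5$ in the second. Take $c\le\delta/2$ so small that $q^N\le1/r$. For bounded $s$ the claim follows from \eqref{e:trivial} and \eqref{e:chi}, so we may assume $3r\le s^{-c}$.

Let $(u_i)$ be an $r$-localized family with $\|u_i\|_2\lesssim a_i$ and $\sum a_i^{p'}\le1$, from which zero vectors have been discarded. We claim that
\begin{equation}\label{e:family}
\Big\|P(T_q)\sum_iu_i\Big\|_2\lesssim\|P\|_*\qquad\text{for }\deg P\le cN .
\end{equation}
By Cauchy--Schwarz and \eqref{e:localized}, every rotation $g$ satisfies
\[
|\langle gu_i,u_j\rangle|\lesssim a_ia_j\one_{\{\varrho(g\xi_i,\xi_j)\le3r\}}+b_ib_j .
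\]
Each $\xi_i$ is within $3r$ of only $O(1)$ of the $\xi_j$. Taking $g=1$, we get $\|u_J\|_2^2\lesssim\sum_{i\in J}a_i^2+r^2$ for every set $J$ of indices. Next, identity \eqref{e:US} in the group algebra of $F$ reads
\[
U_n(T_q)=q^{-n/2}\sum_{|g|\le n,\ |g|\equiv n\ (\mathrm{mod}\ 2)}g .
\]
The sum has $O(q^n)$ terms, so $(\mathrm H_{N,3r})$ gives
\[
|\langle U_n(T_q)u_J,u_J\rangle|\lesssim q^{-\beta n}\Big(\sum_{i\in J}a_i\Big)^2+q^{n/2}r^2\qquad(n\le N).
\]
Since $q^{n/2}r^2\le q^{-N}$, Proposition~\ref{p:abstract} applies and proves \eqref{e:family}, after decreasing $c$.

Suppose that $p\le p_c$ and $\|f\|_{p'}\le s^{-\sigma(p)}$. Decompose $f$ by Proposition~\ref{p:decomposition}, and put $u_i=\chi_sf_i^\sharp$ and $a_i=s^{\sigma(p)}\|f_i^\sharp\|_{p'}$. Then $\|u_i\|_2\lesssim a_i$ by \eqref{e:chi}, and $\sum a_i^{p'}\le1$ because the supports are disjoint. So \eqref{e:family} applies to this family, and likewise to $(\chi_sf_i^\flat)$. By \eqref{e:trivial},
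\[
\|P(T_q)\chi_sf_0\|_2\lesssim q^Nr\|P\|_*\le\|P\|_* .
\]
Altogether $\|P(T_q)\chi_sf\|_2\lesssim\|P\|_*$, and the claim follows by duality.

For $p=\infty$, fix $x\in\Sh^d$ and let $u=Z_s(\cdot,x)/\sqrt{\dim\Hs}$. If $\varrho(\R gx,\R x)>3r$, then \eqref{e:kernel} gives $|\langle gu,u\rangle|\lesssim(sr)^{-1/2}=r^2$. So the single unit vector $u$ forms an $r$-localized family. Applying \eqref{e:family} to $\bar P$, we obtain for every $f\in L^2$
\[
|P(T_q)\chi_sf(x)|=\sqrt{\dim\Hs}\,\big|\langle f,\bar P(T_q)u\rangle\big|\lesssim s^{\sigma(\infty)}\|P\|_*\|f\|_2 .\qedhere
\]
\end{proof}

Lower bounds come from averaging over the rotation group.

\begin{lemma}\label{l:lower}
For every linear operator $B$ on $\Hs$ and every $2<p\le\infty$,
\[
\|B\chi_s\|_{L^2\to L^p}^2\gtrsim s^{2\sigma(p)}\,\frac{\tr BB^*}{\dim\Hs}.
\]
\end{lemma}

\begin{proof}
If $\|f\|_{p'}=1$, the left side is at least $\|B^*g\chi_sf\|_2^2$ for every $g\in\SO(d+1)$. Since $\Hs$ is irreducible, Schur's lemma shows that the average of this quantity over $g$ is $\|\chi_sf\|_2^2\tr BB^*/\dim\Hs$. Now take the supremum over $f$ and use \eqref{e:chi}.
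\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sphere}]
We may assume that $s$ is large. By Lemma~\ref{l:separation}, Proposition~\ref{p:sphere} applies with $N=c'\log s$ for a small $c'>0$. This proves \eqref{e:KSsphere}, and Lemma~\ref{l:amplifier}(a) then gives \eqref{e:main}.

If $P\geq1/2$ on $I$, then $\one_I(T_q)\chi_s=P(T_q)\chi_s\,(\one_I/P)(T_q)$, and the last factor has norm at most $2$. So Lemma~\ref{l:amplifier}(b) gives the upper bound in \eqref{e:window}. The spectrum of $T_q$ is covered by $O(\log s)$ intervals of length $1/\log s$. One of them contains $\gtrsim\dim\Hs/\log s$ eigenvalues of $T_q$ on $\Hs$, counted with multiplicity. Lemma~\ref{l:lower} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
For any fixed $N$, Lemma~\ref{l:separation} shows that Proposition~\ref{p:sphere} applies to all large $s$. Lemma~\ref{l:amplifier}(a) then gives $\|\psi\|_p\le Cs^{\sigma(p)}N^{-1/2}$ with $C$ independent of $N$, which proves (i). By Lemmas~\ref{l:separation} and \ref{l:examples}, for almost every tuple we may take $N=c'\sqrt{\log s}$. This proves (ii).

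For (iii), let $\mathcal O_k$ be the set of tuples for which some $s$ and some $n\le L(s)$ satisfy
\[
\tr\big(U_n(T_q)^2\chi_s\big)>k\dim\Hs .
\]
This set is open. We show that it contains every tuple in which $g_1$ has finite order, so that it is dense.

For such a tuple, the image $\Gamma$ of $F$ in the projective orthogonal group is a proper quotient of $F$. By Kesten's theorem \cite{Kes}, $T_q$ has norm greater than $2$ on $\ell^2(\Gamma)$. The spectral measure $\nu$ of $\delta_1\in\ell^2(\Gamma)$ has the whole spectrum as its support, so it gives positive mass to $\R\setminus[-2,2]$. By \eqref{e:cosh}, $\int U_n^2\,d\nu>k$ for some $n$.

On the other hand $\tr(g\chi_s)=\int Z_s(g^{-1}x,x)\,dx$. By \eqref{e:kernel} and bounded convergence, $\tr(g\chi_s)/\dim\Hs\to0$ unless $g=\pm1$. For $g=\pm1$ and $s$ even, the ratio equals $1$. Hence the normalized trace of $U_n(T_q)^2$ on $\Hs$ tends to $\int U_n^2\,d\nu$ along even $s$, and the tuple lies in $\mathcal O_k$.

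Since $\|U_n\|_*=1$, Lemma~\ref{l:lower} shows that \eqref{e:KSsphere} fails on the residual set $\bigcap_k\mathcal O_k$. We intersect this set with the residual set of Lemma~\ref{l:examples}.
\end{proof}

\begin{remark}\label{r:needH}
Condition \eqref{e:H} cannot simply be dropped. For $d\geq3$ a free group of rotations may fix a point, and then the zonal harmonics at that point are joint eigenfunctions. For $d=2$, freeness cannot be replaced by density. Take two algebraic rotations of order $3$ that generate a dense subgroup. Each $g_j+g_j^{-1}$ equals $-1$ on a subspace of $\Hs$ of dimension at least $4s/3$, so $T_q$ has an eigenspace of dimension at least $2s/3-1$. By Lemma~\ref{l:lower}, this eigenspace saturates \eqref{e:Sogge} for every $p$.
\end{remark}

\begin{remark}
Algebraicity entered only through $(\mathrm H_{N,r})$ with $r=e^{-CN}$. On $\Sh^2$ this also holds for every free tuple that is Diophantine in the sense of \cite{GJS}, meaning that each word $g\neq1$ is at distance at least $e^{-C|g|}$ from the identity. Indeed, if two words move some $\xi\in\cL$ by $O(r)$, the commutator of their squares is within $O(r)$ of the identity, so for such $r$ the two words commute in $F$. Theorem~\ref{t:sphere} therefore holds for these tuples. As far as we know, it is an open question whether almost every tuple is Diophantine. A positive answer would raise the exponent $1/4$ in Theorem~\ref{t:general}(ii) to $1/2$ for $d=2$.
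\end{remark}

\end{document}
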